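\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\title{Negative curves on surfaces of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study curves of negative self-intersection on smooth complex surfaces in
$\IP_3$. A cubic has only finitely many of them, whereas a quartic can have
infinitely many. We show that infinitely many occur in every degree $d\geq 4$,
and in particular on the Fermat quintic. We also prove that the Cox ring of the
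Fermat surface of degree $d$ is finitely generated if and only if $d\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

We start from the following question: for which $d$ can a smooth complex surface
of degree $d$ in $\IP_3$ contain infinitely many \emph{negative curves}, that is,
irreducible curves of negative self-intersection? Planes and quadrics have no
negative curve, and on a cubic the negative curves are the $27$ lines. A quartic
can have infinitely many, by the theory of K3 surfaces. Taking coverings of K3
surfaces one gets examples whenever $d$ is divisible by $4$ or by $6$
(\S\ref{ss:K3}). For the other degrees, in particular for the prime ones, we know
of no answer in the literature. The usual source of infinitely many negative
curves is an infinite group of automorphisms, and for $d\geq 5$ there is no such
group.

Surfaces with infinitely many negative curves of prescribed self-intersection are
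obtained in \cite{BHK} from the sections of an elliptic surface, by base change.
That construction gives no embedding in $\IP_3$. We also take our curves from the
sections of an elliptic surface. The difficulty is to find a smooth surface of
prescribed degree which dominates it, and to control the points where the map is
not defined. We use the following surfaces:
\begin{itemize}
\item surfaces $\phi(x,y)=\psi(z,t)$ of degree $3m+2$, fibred by a pencil of
quadrics;
\item surfaces $zx^{d-1}+ty^{d-1}=h(z,t)$ of degree $3m+1$ or $4m+1$, fibred by a
pencil of planes.
\end{itemize}
They lead to a complete answer:

\medskip
\noindent{\bf Theorem \ref{th:all} }{\it There is a smooth surface of degree $d$
in $\IP_3$ with infinitely many negative curves if and only if $d\geq 4$.}
\medskip

A closely related problem is to decide which surfaces have a finitely generated
Cox ring, or equivalently are Mori dream spaces \cite{HK}. On such a surface the
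closed cone of curves $\NE$ is polyhedral and every nef divisor is semiample. The
problem is understood for K3 surfaces \cite{AHL}. For surfaces of general type it
is open, and it has been studied for instance when $p_g=0$ (see \cite{KL,Li}). We
solve it for the Fermat surfaces
$$
\cF_d:\ x^d+y^d=z^d+t^d,
$$
as a consequence of a result on a larger family:

\medskip
\noindent{\bf Theorem \ref{th:cox} }{\it Let $S$ be a smooth surface
$\ell_1\cdots\ell_d=\ell'_1\cdots\ell'_d$, where the $\ell_i,\ell'_j$ are linear
forms and $d\geq 5$. Then:
\begin{enumerate}
\item $S$ has a nonzero effective nef divisor $D$ with $h^0(nD)=1$ for all
$n\geq 1$;
\item $S$ has a nef and big divisor whose ring of sections is not finitely
generated;
\item the cone $\NE(S)$ is not polyhedral.
\end{enumerate}}
\medskip

Hence $\cF_d$ is a Mori dream space exactly for $d\leq 3$ (Corollary
\ref{cor:fermat}). Obstructing semiampleness by a line bundle of infinite order
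on a curve is an idea of Zariski \cite{Z}, and the passage from a nef class of
square zero to a non-polyhedral cone is a known argument (see \cite{CLTU,R}). What
is new is the divisor $D$, which is supported on lines and works for every smooth
surface of the family.

The Fermat quintic belongs to the first of our two families, so it has infinitely
many negative curves. The same then holds for one of the compact ball quotients
of Hirzebruch (Corollary \ref{cor:ball}). We do not decide whether $\cF_d$ has
infinitely many negative curves for every $d\geq 4$: we prove it only when $d$ is
divisible by $4$, $5$ or $6$.

Section \ref{s:general} collects the known facts that we need. The two
constructions occupy Sections \ref{s:quadrics} and \ref{s:planes}, and they are
put together in Section \ref{s:all}. Section \ref{s:cox} treats the nef divisors
and the Cox ring, and Section \ref{s:ball} gives the application to ball
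quotients.

\section{General results}
\label{s:general}

All surfaces are projective and defined over $\IC$. On a surface with rational
double points every curve is $\IQ$-Cartier, so negative curves make sense there
too.

\subsection{Negative curves and coverings}\text{}

\begin{lemma}\label{lem:cover}
Let $\pi:X\to Y$ be a surjective morphism from a smooth surface onto a surface
with at most rational double points. If $Y$ has infinitely many negative curves,
then so has $X$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset Y$ be a negative curve. Write $\pi^*\Gamma=\Gamma'+V$, where
the components of $\Gamma'$ dominate $\Gamma$ and those of $V$ are contracted.
Then $V\cdot\pi^*\Gamma=0$ and $V^2\leq 0$, so
$\Gamma'^2=(\deg\pi)\Gamma^2+V^2<0$. Since $\Gamma'$ is effective, one of its
components is negative. Different curves $\Gamma$ give different curves on $X$.
\end{proof}

\subsection{Elliptic surfaces}\text{}
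\label{ss:elliptic}

Let $Y\to\IP_1$ be a smooth, relatively minimal elliptic surface with a zero
section $O$. We use three classical facts (see \cite{SS}):
\begin{enumerate}
\item[(E1)] Every section has self-intersection $-\chi(\cO_Y)$.
\item[(E2)] The sections which meet each fibre in the same component as $O$ form
a subgroup of finite index in the group of all sections.
\item[(E3)] Restriction to the smooth locus of a fibre is a group homomorphism.
If the fibre is a cycle of rational curves, the identity component of its smooth
locus is $\IC^*$.
\end{enumerate}

\subsection{Degrees four and six}\text{}
\label{ss:K3}

\begin{proposition}\label{prop:K3}
The surfaces $\cF_4$ and $\cF_6$ have infinitely many negative curves.
\end{proposition}

This follows from known results, as we now recall.

\begin{proof}
A K3 surface of Picard number $20$ has an infinite automorphism group \cite{SI}
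and contains a smooth rational curve. Hence it contains infinitely many smooth
rational curves \cite[Chapters 8 and 14]{Hu}, and these are negative. The surfaces
$\cF_4$ and $\cF_6$ satisfy $\rho=h^{1,1}$, and this property passes to the
surfaces that they dominate \cite{Be}. So the K3 surfaces $\cF_4$ and
$w^2=x^6+y^6-z^6$ have Picard number $20$. The second one is covered by $\cF_6$,
via $w=t^3$, and Lemma \ref{lem:cover} applies.
\end{proof}

\subsection{Cross-ratios}\text{}

\begin{lemma}\label{lem:cross}
Let $d\geq 5$ distinct points of $\IP_1$ be given.
\begin{enumerate}
\item Four of them, in a suitable order, have a cross-ratio of modulus different
from $1$.
\item Let $e_3,\ldots,e_d$ be integers with sum zero, not all zero. Choose an
affine coordinate which is finite at the given points. Then the points can be
numbered $u_1,\ldots,u_d$ so that
$$
\prod_{i=3}^d\left|\frac{u_1-u_i}{u_2-u_i}\right|^{e_i}\neq 1.
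$$
\end{enumerate}
\end{lemma}

\begin{proof}\text{}
\begin{enumerate}
\item Send one point to infinity. The quotients $(a-b)/(a-c)$ formed with three
of the others are cross-ratios. If all had modulus $1$, there would be four
pairwise equidistant points in $\IC$, which is impossible.

\item Choose $k,l$ with $e_k\neq e_l$. By (1) we can number the points so that the
cross-ratio
$$
\gamma=\frac{(u_1-u_k)(u_2-u_l)}{(u_2-u_k)(u_1-u_l)}
$$
has modulus different from $1$. Exchanging $u_k$ and $u_l$ multiplies the product
by $|\gamma|^{e_l-e_k}\neq 1$, so one of the two numberings works.\qedhere
\end{enumerate}
\end{proof}

\section{Surfaces of the kind $\phi(x,y)=\psi(z,t)$}
\label{s:quadrics}

Such a surface is smooth if and only if the binary forms $\phi$ and $\psi$ have
simple zeros, and it contains the lines joining a zero of $\phi$ to a zero of
$\psi$ (see \cite[\S 3.1]{BS}). In this section the degree is $d=3m+2$ with
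$m\geq 1$. Put
$$
E=x^m+y^m,\qquad U=z^m,\qquad V=t^m,
$$
and consider the surface
\begin{equation}\label{eq:S}
S:\quad xy\,E\bigl(E^2-\kappa x^my^m\bigr)=zt\,c(U,V).
\end{equation}
Here $\kappa\neq 0,4$ and $c(U,V)=c_0(U-c_1V)(U-c_2V)(U-c_3V)$, where all the
$c_i$ are nonzero and $c_1,c_2,c_3$ are distinct. These conditions say that both
sides have simple zeros, so $S$ is smooth.

\subsection{Construction of the curves}\text{}

\begin{theorem}\label{th:quadrics}
If $c_2/c_1$ is not a root of unity, the surface \eqref{eq:S} has infinitely many
negative curves.
\end{theorem}

\begin{proof}\text{}

$\bullet$ {\it A fibration on $S$.} The four forms $xy$, $zt$,
$E(E^2-\kappa x^my^m)$, $c(U,V)$ have no common zero. Hence
$$
\lambda=\frac{xy}{zt}=\frac{c(U,V)}{E(E^2-\kappa x^my^m)}
$$
defines a morphism $S\to\IP_1$. Its fibres are residual to the four lines
$xy=zt=0$ in a pencil of quadric sections, so they have degree $2d-4=6m$.

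Since $x^my^m=\lambda^mUV$, the rational map $g=(\lambda,[E:U:V])$ sends $S$ to
the surface $Y\subset\IP_1\times\IP_2$ of bidegree $(m+1,3)$ given by
$$
Y:\quad \lambda E^3-\kappa\lambda^{m+1}EUV=c(U,V).
$$

$\bullet$ {\it The map $g$.} The common zeros of $E,U,V$ are the $m$ points
$[\zeta:1:0:0]$ with $\zeta^m=-1$. They lie on $S$, in the fibre
$\lambda=\infty$. On each of the other fibres, $g$ is defined by sections of an
ample line bundle without common zero, so it contracts no curve there.

At each of the $m$ points, in the chart $y=1$, the functions $z,t$ are local
coordinates on $S$. By \eqref{eq:S}, $E$ equals $zt\,c(z^m,t^m)$ up to a unit, so
$E,U,V$ generate the ideal $(z^m,t^m)$. Let $\sigma:\widetilde S\to S$ be the
blow-up of the $m$ points, with exceptional curves $A_1,\ldots,A_m$. Then $g$
becomes a morphism $\widetilde S\to Y$. It maps each $A_k$ with degree $m$ onto
the line
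$$
\Lambda=\{\lambda=\infty,\ E=0\},
$$
by $[z:t]\mapsto[0:z^m:t^m]$.

The other components of the fibre $\lambda=\infty$ are the lines given by $z=0$
or $t=0$ together with a linear factor of $E(E^2-\kappa x^my^m)$. Such a line is
contracted only if the factor divides $E$, and then its image is $[0:0:1]$ or
$[0:1:0]$. So $g$ is finite over the complement of these two points of $\Lambda$.

$\bullet$ {\it The surface $Y$.} With $\tau=1/\lambda$ the equation of $Y$ reads
$$
\tau^mE^3-\kappa EUV=\tau^{m+1}c(U,V).
$$
The fibre $\tau=0$ is the triangle $EUV=0$. Since $c(1,0)$ and $c(0,1)$ are
nonzero, $Y$ has a local equation $uv=\tau^{m+1}$ at the two vertices on
$\Lambda$, and $uv=\tau^m$ at the third vertex. So the singularities of $Y$ are
isolated near this fibre. By properness they lie in finitely many fibres, and the
general fibre is a smooth cubic.

Each fibre with $\lambda\neq\infty$ meets the line $E=0$ in the three distinct
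points $[0:c_i:1]$. So it is reduced, and it is smooth at these points. Thus $Y$
is an irreducible hypersurface with isolated singularities. In particular it is
normal, and $g$ is surjective.

Over $\lambda\neq\infty$, the normal surface $Y$ is a finite image of a smooth
surface, so it has rational singularities \cite[Proposition 5.13]{KM}. Rational
singularities of a hypersurface of dimension two are rational double points.
Hence $Y$ has only rational double points.

By adjunction, $K_Y$ is the pull-back of $\cO_{\IP_1}(m-1)$. The same holds on the
minimal resolution $\widetilde Y$. So $\widetilde Y\to\IP_1$ is a relatively
minimal elliptic surface, and its sections have self-intersection
$-2-(m-1)=-(m+1)$. Its fibre at infinity is a cycle of rational curves.

$\bullet$ {\it Sections.} The points $[0:c_i:1]$ define three sections
$O_1,O_2,O_3$ which avoid the singular points of $Y$. Take $O_1$ as zero section.
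The identity component of the fibre at infinity is $\Lambda$ minus its two
vertices, and the function $U/(c_1V)$ identifies it with $\IC^*$. The section
$O_2$ passes through the point $c_2/c_1$, so it has infinite order by (E3).

By (E2) there are infinitely many sections $P$ which meet the same components as
$O_1$. Such a section is disjoint from the exceptional curves of
$\widetilde Y\to Y$. We regard it as a curve in the smooth locus of $Y$, with
$$
P^2=-(m+1),\qquad P\cdot\Lambda=1.
$$

$\bullet$ {\it Self-intersection on $S$.} The bundle $g^*\cO_{\IP_2}(1)$ has degree
$m\cdot 6m$ on a general fibre, and the fibres of $Y$ are cubics. Hence
$\deg g=2m^2$, and
$$
(g^*P)^2=-2m^2(m+1),\qquad g^*P\cdot A_k=m.
$$
The curve $P$ avoids the two vertices on $\Lambda$, so $g$ is finite over $P$.
Every component of $g^*P$ therefore dominates $P$, and none of them is an $A_k$.
The effective divisor $\Gamma_P=\sigma_*g^*P$ has multiplicity $m$ at each of the
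$m$ blown-up points, so
$$
\Gamma_P^2=-2m^2(m+1)+m\cdot m^2=-m^2(m+2)<0.
$$
Thus $\Gamma_P$ has a negative component. This component dominates $P$, so
different sections give different negative curves.
\end{proof}

\begin{remark}
The divisor $\Gamma_{O_1}$ is the sum of the $m^2$ lines $x^m+y^m=z^m-c_1t^m=0$.
Each of them has self-intersection $-3m$ and meets $2(m-1)$ of the others. This
gives again $\Gamma_{O_1}^2=-m^2(m+2)$.
\end{remark}

\subsection{Examples}\text{}

For every $m\geq 1$, the choice $\kappa=3$ gives the following example defined
over $\IQ$:
$$
xy(x^{3m}+y^{3m})=zt(z^m-t^m)(z^m-2t^m)(z^m-3t^m).
$$
In degree five the family contains the Fermat surface.

\begin{corollary}\label{cor:quintic}
If $d$ is divisible by $4$, $5$ or $6$, the surface $\cF_d$ has infinitely many
negative curves.
\end{corollary}

\begin{proof}
The surface $\cF_{de}$ covers $\cF_d$. By Lemma \ref{lem:cover} and Proposition
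\ref{prop:K3} it suffices to treat $d=5$.

Let $\zeta$ be a primitive fifth root of unity. The coordinates $x'=x+\zeta y$ and
$y'=\zeta x+y$ both divide $x^5+y^5$, and exchanging $x,y$ exchanges $x',y'$. So
$(x^5+y^5)/(x'y')$ is a symmetric cubic in $x',y'$. As the zeros are simple, we
can write
$$
x^5+y^5=\alpha\,x'y'(x'+y')\bigl((x'+y')^2-\kappa x'y'\bigr),
\qquad \alpha\neq 0,\quad \kappa\neq 0,4.
$$
By Lemma \ref{lem:cross}(1), four zeros of $z^5+t^5$ have a cross-ratio of modulus
different from $1$. Choose coordinates $z',t'$ in which the first two of them are
$0$ and $\infty$. Then $z^5+t^5=\alpha\,z't'c(z',t')$ with $|c_2/c_1|\neq 1$, and
Theorem \ref{th:quadrics} applies with $m=1$.
\end{proof}

\section{Surfaces of the kind $zx^n+ty^n=h(z,t)$}
\label{s:planes}

Let $(p,q)$ be $(3,3)$ or $(2,4)$, and put $n=qm$ with $m\geq 1$. Consider
$$
h(z,t)=z(z+t)^n+a\,t(z-t)^n,\qquad a\in\IC^*.
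$$
These forms move in a pencil without base points, and they are divisible neither
by $z$ nor by $t$. We can therefore fix $a$ such that $zt\,h(z,t)$ has simple
zeros. Let $S$ be the surface of degree $d=n+1$ defined by
$$
F:=zx^n+ty^n-h(z,t)=0.
$$

\begin{theorem}\label{th:planes}
The surface $S$ is smooth and has infinitely many negative curves.
\end{theorem}

\begin{proof}\text{}

$\bullet$ {\it Smoothness.} At a singular point one has $zx=ty=0$,
$x^n=\partial_zh$ and $y^n=\partial_th$. The first two equations and $F=0$ give
$h(z,t)=0$. If $(z,t)\neq(0,0)$, then $zt\neq 0$, so $x=y=0$ and $[z:t]$ is a
multiple zero of $h$, which is excluded. If $z=t=0$, then $x=y=0$ as well. So
there is no singular point.

$\bullet$ {\it A fibration and its quotient.} The function
$$
\lambda=\frac zt=\frac{a(z-t)^n-y^n}{x^n-(z+t)^n}
$$
defines a morphism $S\to\IP_1$, because the four forms have no common zero. Denote
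by $\mu_k$ the group of $k$-th roots of unity. The group $G=\mu_{n/p}\times\mu_m$
acts on $S$ by multiplying $x$ and $y$, and it preserves $\lambda$. So $Y=S/G$ is
fibred over $\IP_1$. In the coordinates $u=(x/t)^{n/p}$ and $v=(y/t)^m$, its
generic fibre is the smooth projective model of the curve
\begin{equation}\label{eq:generic}
\lambda u^p+v^q=h(\lambda,1),
\end{equation}
which has genus one in both cases.

$\bullet$ {\it Singularities of $Y$.} The image of a point of $S$ is smooth if its
stabilizer is generated by reflections, that is, by elements fixing a curve
through the point.
\begin{enumerate}
\item At a point with $(z,t)\neq(0,0)$, the stabilizer is the product of those
factors of $G$ whose coordinate, $x$ or $y$, vanishes at the point. These factors
fix the curves $S\cap\{x=0\}$ and $S\cap\{y=0\}$ respectively.
\item At a point with $z=t=0$ and $xy\neq 0$, the stabilizer fixes the line
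$z=t=0$, which lies on $S$.
\item At $[0:1:0:0]$ local coordinates are $x/y$ and $z/y$. The group $G$ acts on
them as the full diagonal group $\mu_{n/p}\times\mu_m$, which is generated by
reflections.
\item At $[1:0:0:0]$ local coordinates are $y/x$ and $t/x$. For $(p,q)=(3,3)$ the
group acts as $\mu_m\times\mu_m$. For $(p,q)=(2,4)$ it acts as
$\{(\alpha,\beta)\in\mu_{2m}\times\mu_{2m}\mid\alpha^m=\beta^m\}$, and dividing
first by $\mu_m\times\mu_m$ shows that the quotient is $\IC^2/\{\pm1\}$.
\end{enumerate}
Hence $Y$ is smooth except for at most one ordinary double point.

$\bullet$ {\it Sections.} The curve \eqref{eq:generic} has the
$\IC(\lambda)$-rational point
$$
Q=\bigl((\lambda+1)^{n/p},\ a^{1/q}(\lambda-1)^m\bigr)
$$
and the automorphism $\theta(u,v)=(u,\zeta v)$, where $\zeta$ is a primitive
$q$-th root of unity. We claim that $\theta(Q)-Q$ has infinite order in the
Jacobian.

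Over the algebraic closure of $\IC(\lambda)$, rescaling $u$ and $v$ turns
\eqref{eq:generic} into the constant curve $u^p+v^q=1$, on which $\theta$ is given
by the same formula. The automorphism $\theta$ is not the identity and has a fixed
point, so it is not a translation. The map $R\mapsto\theta(R)-R$ to the Jacobian
is then finite and defined over $\IC$. Hence every point with torsion image is
defined over $\IC$. But after the rescaling the point $Q$ satisfies
$u^p=\lambda(\lambda+1)^n/h(\lambda,1)$, which is not constant. This proves the
claim, and $Y\to\IP_1$ has infinitely many sections.

$\bullet$ {\it Self-intersection.} Let $\widetilde Y$ be the minimal resolution of
$Y$. It is dominated by the regular surface $S$, so it is regular and
$\chi(\cO_{\widetilde Y})\geq 1$. It is a blow-up of its relatively minimal model,
so by (E1) its sections have self-intersection at most $-1$. If $Y$ has a double
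point, the exceptional $(-2)$-curve lies in a fibre and meets a section at most
once. Contracting it raises the self-intersection of the section by at most
$1/2$. So all sections of $Y$ are negative curves, and we conclude by Lemma
\ref{lem:cover}.
\end{proof}

\section{Surfaces of arbitrary degree}
\label{s:all}

\begin{theorem}\label{th:all}
There is a smooth surface of degree $d$ in $\IP_3$ with infinitely many negative
curves if and only if $d\geq 4$.
\end{theorem}

\begin{proof}
For $d\leq 3$ there are at most $27$ negative curves.

Suppose that $S:F=0$ is an example of degree $d$, and let $e\geq 1$. Choose general
coordinates, so that $S$ is transverse to the faces and edges of the coordinate
tetrahedron and avoids its vertices. Then $F(x^e,y^e,z^e,t^e)=0$ is a smooth
surface of degree $de$ which covers $S$. By Lemma \ref{lem:cover} it is an example
too.

Every integer $d\geq 4$ is divisible by $4$, by $6$, by $9$ or by a prime number
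larger than $3$. So it remains to treat these degrees:
\begin{itemize}
\item the degree $4$ and the primes $3m+1$ are given by Theorem \ref{th:planes}
with $(p,q)=(3,3)$;
\item the primes $3m+2\geq 5$ are given by Theorem \ref{th:quadrics};
\item the degree $6$ is given by Proposition \ref{prop:K3};
\item the degree $9$ is given by Theorem \ref{th:planes} with $(p,q)=(2,4)$ and
$m=2$.\qedhere
\end{itemize}
\end{proof}

\section{Surfaces of the kind $\ell_1\cdots\ell_d=\ell'_1\cdots\ell'_d$}
\label{s:cox}

Let $S$ be a smooth surface of degree $d\geq 5$ with equation
$\ell_1\cdots\ell_d=\ell'_1\cdots\ell'_d$, where the $\ell_i,\ell'_j$ are linear
forms. Every smooth surface $\phi(x,y)=\psi(z,t)$ of degree $d\geq 5$ is of this
kind. We write $H$ for the class of a plane section. Recall that numerical and
linear equivalence coincide on a smooth surface in $\IP_3$.

\subsection{Intersections of the lines}\text{}
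\label{ss:lines}

For $i\neq i'$ and $j\neq j'$, the forms $\ell_i,\ell_{i'},\ell'_j,\ell'_{j'}$ are
linearly independent, since a common zero would be a singular point of $S$. So $S$
contains the $d^2$ distinct lines $L_{ij}=\{\ell_i=\ell'_j=0\}$, and two of them
meet exactly when they have the same first index or the same second index.
Moreover $L_{ij}^2=2-d$ and
$$
\sum_jL_{ij}\sim H\quad\text{for each }i,\qquad
\sum_iL_{ij}\sim H\quad\text{for each }j.
$$
If $Z=\sum n_{ij}L_{ij}$ has row sums $a_i=\sum_jn_{ij}$ and column sums
$b_j=\sum_in_{ij}$, then
\begin{equation}\label{eq:int}
Z\cdot L_{ij}=a_i+b_j-d\,n_{ij}.
\end{equation}
The divisors whose row and column sums all vanish thus span a negative definite
space of dimension $(d-1)^2$. Hence $\rho(S)\geq(d-1)^2+1$.

\subsection{A nef divisor}\text{}

Put $k=2$ if $d$ is even and $k=3$ if $d$ is odd, and set
$$
r=\frac{d-k}2,\qquad s=\frac{d-4+k}2 .
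$$
These are positive integers with $r+s=d-2$. To each column $j$ we attach a set of
rows $I_j$ and a multiplicity $n_j$:
$$
\begin{array}{|c||c|c|c|c|}
\hline
j & 1 & 2,\ldots,r+1 & r+2,\ldots,d-1 & d\\
\hline\hline
I_j & \{1,2\}\cup\{5,\ldots,d\} & \{1,\ldots,k\} & \{k+1,\ldots,4\} &
\{3,\ldots,d\}\\
\hline
n_j & rs & s & r & rs\\
\hline
\end{array}
$$
We define
$$
D=\sum_{j=1}^d\ \sum_{i\in I_j}n_jL_{ij},\qquad C=L_{11}+L_{12}+L_{21}+L_{22}.
$$
The divisor $D$ has at most $4d-8$ components, and its support contains the
quadrangle $C$. Each row sum of $D$ equals $2rs$, and $(d-|I_j|)\,n_j=2rs$ for
every $j$. So \eqref{eq:int} gives
\begin{equation}\label{eq:z}
z_{ij}:=D\cdot L_{ij}=
\begin{cases}
0&\text{if }i\in I_j,\\
d\,n_j&\text{if }i\notin I_j.
\end{cases}
\end{equation}
In particular $D$ is nef and $D^2=0$. For example, for $d=5$ the matrix of its
coefficients is
$$
\begin{pmatrix}
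2&2&0&0&0\\
2&2&0&0&0\\
0&2&0&0&2\\
0&0&1&1&2\\
2&0&0&0&2
\end{pmatrix}.
$$

\begin{proposition}\label{prop:torsion}
For a suitable numbering of $\ell_1,\ldots,\ell_d$, the bundle $\cO_S(D)|_C$ has
infinite order in $\Pic(C)$.
\end{proposition}

\begin{proof}\text{}

$\bullet$ {\it A simpler divisor.} Let $\delta=D\cdot H$. Every row and every
column of the matrix $(z_{ij})$ has sum $\delta$. Multiplying \eqref{eq:int} by
$L_{ij}$ and summing over $i,j$ gives
$$
dD\sim 2\delta H-\sum_{i,j}z_{ij}L_{ij}.
$$
Let $W$ be the complement in $S$ of the lines $L_{ij}$ with $i,j\geq 3$. It is an
open neighbourhood of $C$. On $W$ we have $L_{i1}+L_{i2}\sim H$ for $i\geq 3$ and
$L_{1j}+L_{2j}\sim H$ for $j\geq 3$. By \eqref{eq:z}, $z_{ij}=0$ for $i,j\leq 2$,
and $z_{1j}=z_{2j}$ for all $j$. Put
$$
e_i=z_{i1}-z_{i2},\qquad Z=\sum_{i\geq 3}e_iL_{i1}.
$$
On $W$, the first two rows contribute $\delta H$ to $\sum z_{ij}L_{ij}$ and the
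first two columns contribute $\delta H+Z$. Therefore $dD\sim -Z$ on $W$. The
integers $e_3,\ldots,e_d$ depend only on $d$, their sum is zero, and
$e_5=-ds\neq 0$.

$\bullet$ {\it Restriction to $C$.} Write $C=C_1\cup C_2$ with
$C_j=L_{1j}\cup L_{2j}$. These two curves are connected. Let $M$ be the line
$\ell'_1=\ell'_2=0$. By \S\ref{ss:lines}, the planes $\ell_i=0$ cut $M$ in $d$
distinct points $P_i$, and $C_1\cap C_2=\{P_1,P_2\}$.

Consider the rational function $f=\prod_{i\geq 3}\ell_i^{e_i}$ on $S$. The lines
$L_{ij}$ with $i\geq 3$ and $j\geq 2$ do not meet $C_1$, so $f$ is an equation of
$Z$ near $C_1$. The support of $Z$ does not meet $C_2$, so $1$ is an equation of
$Z$ near $C_2$.

Suppose that $\cO_S(nZ)|_C$ has a nowhere vanishing section for some $n\geq 1$.
This section is a constant multiple of $f^{-n}$ on $C_1$ and a constant on $C_2$.
Comparing the two at $P_1$ and at $P_2$ gives $f(P_1)^n=f(P_2)^n$.

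Choose an affine coordinate on $M$ with finite values $u_i$ at the points $P_i$.
Then
$$
\frac{f(P_1)}{f(P_2)}=\prod_{i\geq 3}\left(\frac{u_1-u_i}{u_2-u_i}\right)^{e_i}.
$$
Renumbering the $\ell_i$ permutes the $u_i$ and changes neither $M$ nor the
integers $e_i$. By Lemma \ref{lem:cross}(2) we can arrange that this quotient has
modulus different from $1$. Then $\cO_S(Z)|_C$ has infinite order, and so has
$\cO_S(D)|_C$.
\end{proof}

\subsection{The cone of curves and the Cox ring}\text{}

\begin{theorem}\label{th:cox}
Let $S$ be a smooth surface $\ell_1\cdots\ell_d=\ell'_1\cdots\ell'_d$, where the
$\ell_i,\ell'_j$ are linear forms and $d\geq 5$. Then:
\begin{enumerate}
\item $S$ has a nonzero effective nef divisor $D$ with $h^0(nD)=1$ for all
$n\geq 1$;
\item $S$ has a nef and big divisor whose ring of sections is not finitely
generated;
\item the cone $\NE(S)$ is not polyhedral.
\end{enumerate}
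\end{theorem}

\begin{proof}
Take $D$ as in Proposition \ref{prop:torsion}. By the Hodge index theorem, a class
orthogonal to $D$ either has negative square or is proportional to $D$. We first
show:
\begin{itemize}
\item[$(*)$] Every nonzero effective divisor $B$ disjoint from $D$ has $B^2<0$.
\end{itemize}
Indeed, otherwise $aB\sim bD$ for some positive integers $a,b$. Since $B$ does not
meet $C$, the bundle $\cO_S(bD)|_C$ would be trivial.

\begin{enumerate}
\item Suppose that $h^0(nD)\geq 2$, and let $B$ be a general member of the moving
part of $|nD|$. Then $B^2\geq 0$ and $0\leq B\cdot D\leq nD^2=0$. As $B$ and $D$
have no common component, they are disjoint. This contradicts $(*)$.

\item We have $K_S=(d-4)H$. The divisor $K_S+C$ has degree zero on the four lines
of $C$ and positive degree on all other curves. So $N=K_S+C+D$ is nef, and it is
big because $K_S$ is ample. The curve $C$ is the complete intersection of the
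quadrics $\ell_1\ell_2=0$ and $\ell'_1\ell'_2=0$, so
$\cO_S(K_S+C)|_C=\omega_C$ is trivial. Hence $\cO_S(N)|_C$ has degree zero on each
component and infinite order. As $C$ is connected, every section of a positive
multiple of $N$ vanishes on $C$, so $N$ is not semiample. The ring of sections of
a nef and big divisor is finitely generated if and only if the divisor is
semiample \cite[Theorem 2.3.15]{La}.

\item Suppose that $\NE(S)$ has finitely many extremal rays. An extremal ray of
negative square is spanned by an irreducible curve \cite[Lemma 1.22]{KM}. So an
extremal ray orthogonal to $D$ is spanned by $D$, by a component of $D$, or by one
of finitely many irreducible curves $\Gamma_1,\ldots,\Gamma_l$ disjoint from $D$.
We construct a real class $\xi$, orthogonal to all components of $D$, with
$\xi^2<0$ and $\xi\cdot\Gamma_i\geq 0$ for all $i$.

If $l=0$, the classes orthogonal to the components of $D$ form a space of
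dimension at least $(d-1)^2+1-(4d-8)\geq 2$. Any class $\xi$ of this space which
is not proportional to $D$ will do.

If $l\geq 1$, write a nonzero integral combination of the $\Gamma_i$ as $B_+-B_-$,
with $B_+$ and $B_-$ effective and without common component. Its square is at most
$B_+^2+B_-^2$, which is negative by $(*)$. So the matrix
$(\Gamma_i\cdot\Gamma_j)$ is negative definite, and we take for $\xi$ the
combination of the $\Gamma_i$ with $\xi\cdot\Gamma_i=1$ for all $i$.

For small $\varepsilon>0$ the class $D+\varepsilon\xi$ is nonnegative on all
extremal rays. This holds by construction for the rays orthogonal to $D$, and by
finiteness for the others. So this class is nef. But its square is
$\varepsilon^2\xi^2<0$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:fermat}
The Cox ring of the Fermat surface $\cF_d$ is finitely generated if and only if
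$d\leq 3$.
\end{corollary}

\begin{proof}
For $d\leq 3$ the surface is a del Pezzo surface, so its Cox ring is finitely
generated \cite{HK}. A surface with a finitely generated Cox ring has a polyhedral
cone of curves \cite{HK}, and hence only finitely many negative curves. This fails
for $d=4$ by Proposition \ref{prop:K3}, and the cone is not polyhedral for
$d\geq 5$ by Theorem \ref{th:cox}.
\end{proof}

\section{Negative curves on a ball quotient}
\label{s:ball}

Let $f_1,\ldots,f_6$ be equations of the six lines joining four general points of
$\IP_2$. Let $X$ be the minimal resolution of the normalization of $\IP_2$ in the
field
$$
\IC(\IP_2)\bigl((f_2/f_1)^{1/5},\ldots,(f_6/f_1)^{1/5}\bigr).
$$
Hirzebruch \cite{Hi} proved that $X$ is a surface of general type with
$c_1^2=3c_2$, so it is a smooth compact quotient of the complex ball.

\begin{corollary}\label{cor:ball}
The ball quotient $X$ has infinitely many negative curves.
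\end{corollary}

\begin{proof}
Choose a cyclic order on the four points. No three of the four lines joining
consecutive points are concurrent. Call their equations $f_1,\ldots,f_4$ and
rescale them so that $f_1+f_2=f_3+f_4$. The normalization of $\IP_2$ in the
subfield defined by these four forms is the Fermat quintic. Hence there is a
surjective morphism $X\to\cF_5$, and we apply Corollary \ref{cor:quintic} and
Lemma \ref{lem:cover}.
\end{proof}

\begin{remark}
This contrasts with the behaviour of Shimura curves. By M\"oller and Toledo
\cite{MT}, only finitely many of those have negative self-intersection on a smooth
compact arithmetic ball quotient.
\end{remark}

\end{document}
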